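# A short proof of the optimal decay rates for linear kinetic equations in the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin, Mischler and Mouhot proved that solutions of the relaxation, Fokker–Planck and kinetic Brownian motion equations in a half-space with absorbing boundary decay like $t^{-1/2-d/4}$ in weighted $L^2$ and like $t^{-1-d/2}$ in weighted $L^\infty$. We give a short proof. The boundary enters only through a one-dimensional survival estimate, which we prove with explicit test functions for all three models at once. The rest is a computation in the whole space. We also determine exactly which velocity weights are allowed for the relaxation model.

## 1. Introduction

### Setting

Let $\Omega=\{x\in\mathbb R^d:x_1>0\}\times\mathcal V$. We consider non-negative solutions of

$$\partial_tf+v\cdot\nabla_xf=\mathcal Lf\quad\text{in }\Omega,\qquad f=0\quad\text{on }\{x_1=0,\ v_1>0\}.\tag{1}$$

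Functions on $\Omega$ are extended by zero. The models, their equilibria $M$ and their *admissible weights* $\omega(v)$ are as follows. They include all those of [1].

* **(R)** $\mathcal Lf=M\int f\,dv-f$, in one of two settings.
  * *Bounded velocities:* $\mathcal V$ is a centred ball or the unit sphere, $M$ is a bounded probability density with mean zero, and $\omega=1$.
  * *Gaussian relaxation:* $\mathcal V=\mathbb R^d$, $M$ is the standard Gaussian, and $\langle v\rangle^d\lesssim\omega\lesssim1/M$.
* **(FP)** $\mathcal Lf=\Delta_vf+\nabla_v\cdot(vf)$ on $\mathcal V=\mathbb R^d$, and $M$ is the standard Gaussian. The weight is $\omega=e^{\alpha\langle v\rangle^\beta}$ with $1\le\beta\le2$ and $\alpha>0$, where $\alpha<1/2$ if $\beta=2$.
* **(LB)** $\mathcal L$ is the Laplace–Beltrami operator on $\mathcal V=\mathbb S^{d-1}$ with $d\ge2$, $M$ is constant, and $\omega=1$.

Here $\langle v\rangle=(1+|v|^2)^{1/2}$. Put

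$$w(x,v)=1+|x_1|+|v|,\qquad \|g\|_{Y_2}=\|\omega g\|_2,\qquad\|g\|_{Y_\infty}=\|\omega g/w\|_\infty .$$

The main theorem of Bouin, Mischler and Mouhot [1, Theorem 1] states that there are $C,a>0$ such that, for all $t\ge0$,

$$\|f_t\|_{Y_2}\le C\langle t\rangle^{-\frac12-\frac d4}\|wf_0\|_1+Ce^{-at}\|f_0\|_{Y_2},\tag{I}$$

$$\|f_t\|_{Y_\infty}\le C\langle t\rangle^{-1-\frac d2}\|wf_0\|_1+Ce^{-at}\|f_0\|_{Y_\infty}.\tag{II}$$

We prove this in the following form.

**Theorem.** *Let $\omega$ be admissible. Then (I) and (II) hold for (FP), for (LB), and for (R) with bounded velocities. For Gaussian relaxation, (I) holds if and only if*

$$\omega M\in L^2(\mathbb R^d),\tag{W1}$$

*and (II) holds if and only if*

$$d=1\quad\text{or}\quad \zeta(v):=\frac{\langle v\rangle}{(1+\max(v_1,0))\,\omega(v)}\in L^1(\mathbb R^d).\tag{W2}$$

Conditions (W1) and (W2) are absent from the statement in [1], but they cannot be dropped. For example, (I) fails for $\omega=1/M$, and (II) fails for $\omega=\langle v\rangle^d$ when $d\ge2$. This is only a correction to the class of weights: the proof in [1, §5.3] itself uses the finiteness of $\|\omega M\|_2$ and $\|\langle v\rangle/\omega\|_1$. We thus prove the theorem of [1] in every case in which it is true.

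### Previous work

The only earlier proof I know is that of [1, §§3–5]. It uses a hypocoercive norm built from an elliptic Dirichlet problem, trace estimates, an improved Nash inequality and a moment bootstrap. It then applies a semigroup factorisation, with mixed-norm spaces for unbounded velocities in dimension $d\ge2$. For (FP) and (LB) it also needs ultracontractivity up to the boundary. Optimality of the rates is proved there for $d=1$.

In the whole space, decay has been obtained by hypocoercivity [2, 3], and by Wild sums and explicit formulas [4]. Survival probabilities have been studied for Markov walks [6] and for additive functionals of Markov processes [7]. We use none of these results.

### What is new

The proof cuts $[0,t]$ into three parts and reads the rate in (II) as

$$\underbrace{t^{-1/2}}_{\text{survive the first part}}\times\underbrace{t^{-d/2}}_{\text{spread, ignoring the wall}}\times\underbrace{t^{-1/2}}_{\text{survive the last part, backwards}}.$$

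It needs two lemmas (§§3–4), which are combined in §5. There is no hypocoercivity, spectral gap, Nash inequality or boundary regularity. Besides elementary tools such as Dynkin's formula, we use only Hörmander's interior regularity theorem, and only for (LB). Section 6 treats the borderline weights and shows that the rates are optimal in every dimension.

The three-part splitting is a standard device for killed random walks; see Denisov and Wachtel [5]. The function $x_1+v_1/\lambda$ used below, and the idea of a bootstrap between mass and first moment, appear in [1, §4]. Conditioning on collision times is the Wild sum representation, as in [4].

Throughout, $C$ and $c$ denote positive constants that may change from line to line. Until §6.2 they depend only on the model and on $\omega$.

## 2. Comparison with a killed particle

Let $V_t$ be the Markov process with generator $\mathcal L^*$, the adjoint of $\mathcal L$ in $L^2(dv)$. In case (R) it is resampled from $M$ at rate one. In case (FP) it is the Ornstein–Uhlenbeck process, and in case (LB) it is spherical Brownian motion. In each case it is reversible with respect to $M$.

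Put $X_t=X_0+\int_0^tV_s\,ds$. The pair $(X,V)$ has generator $G=v\cdot\nabla_x+\mathcal L^*$. If it starts with density $g\ge0$, define:

* $P_tg$, the density of $(X_t,V_t)$;
* $S_tg$, the density of $(X_t,V_t)$ on the event $\{X^1_s\ge0\text{ for all }s\le t\}$.

Both are positive semigroups, defined on all non-negative functions by monotone convergence. They satisfy $S_t\le P_t$ and $P_tM=M$.

Solutions of (1) are understood in the usual weak sense with boundary traces, as in [1, §3.1]. For the upper bounds we use only their non-negativity and Green's formula. Dropping the outgoing flux from that formula gives

$$\int f_t\varphi_t\le\int f_s\varphi_s+\int_s^t\!\!\int f_r\,(\partial_r+G)\varphi_r\,dr\qquad\text{if }\varphi\ge0\text{ on }\{x_1=0,\ v_1<0\}.\tag{2}$$

Take $\varphi_r(x,v)=\mathbb E_{x,v}\,\phi(X_{t-r},V_{t-r})$ with $0\le\phi\in C_c^\infty$. A cut-off justifies this choice: $\varphi_r$ is compactly supported for bounded velocities, Schwartz for (FP), and in $L^\infty_vL^2_x$ for (R), while $f_r\in Y_2\subset L^1_vL^2_x$. We obtain $f_t\le\mathbf 1_\Omega P_{t-s}f_s$.

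Iterating gives $f_t\le(\mathbf 1_\Omega P_{t/2^n})^{2^n}f_0$. The right side is the density of the particles that lie in $\Omega$ at all the times $kt/2^n$. Since $X$ is continuous, letting $n\to\infty$ yields

$$0\le f_t\le S_tf_0.\tag{3}$$

It therefore suffices to prove (I) and (II) for $S_tf_0$.

## 3. The survival estimate

**Lemma 1.** *For $t>0$ and $g\ge0$,*

$$\|S_tg\|_1\le Ct^{-1/2}\|wg\|_1,\qquad S_tM\le Ct^{-1/2}\,wM.$$

*Proof.* Let $U$ be either $V^1$ or $-V^1$, started at $u$. For $q\ge0$ put $Q_t=q+\int_0^tU_s\,ds$ and $\tau=\inf\{t:Q_t<0\}$. We first prove

$$\mathbb P(\tau\ge t)\le C(1+q+|u|)\,t^{-1/2}.\tag{4}$$

The process $U$ is Markov. In cases (R), (FP), (LB) its generator $\Lambda\phi$ is, respectively,

$$\int\phi(\pm v_1)M\,dv-\phi,\qquad\phi''-u\phi',\qquad(1-u^2)\phi''-(d-1)u\phi'.$$

In each case there are constants $\lambda,K>0$ and a bounded smooth function $b$ such that

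$$\Lambda u=-\lambda u,\qquad\Lambda u^4\le C,\qquad\Lambda b+K\min(1,u^2)\ge1.\tag{5}$$

The first two relations are immediate, with $\lambda=1,1,d-1$. For the third, note that $\Lambda(1-e^{-u^2})$ is bounded, continuous, and positive at $u=0$. Take for $b$ the multiple of $1-e^{-u^2}$ with $\Lambda b(0)=2$, and then take $K$ large.

Fix a horizon $t_*$ and set

$$H=\sup_{t\le t_*}\mathbb E\big[1+Q_{t\wedge\tau}+|U_{t\wedge\tau}|\big].$$

The variable $\sup_{t\le t_*}|U_t|$ has all moments. Hence $H<\infty$, and Dynkin's formula applies to the functions below. Let $t\le t_*$ and $T=t\wedge\tau$. Note that $Q\ge0$ on $[0,T]$.

*Step 1: $H$ controls survival.* For $R\ge1$ put

$$\psi(q,u)=\lambda R^2(e^{-q/R}-1)-Ru\,e^{-q/R}.$$

For $q\ge0$ we have $|\psi|\le R(\lambda q+|u|)$ and

$$(u\partial_q+\Lambda)\psi=u^2e^{-q/R}\ge\min(1,u^2)-q/R.$$

By (5), $1\le(u\partial_q+\Lambda)(b+K\psi)+Kq/R$. Dynkin's formula gives

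$$t\,\mathbb P(\tau\ge t)\le\mathbb ET\le C(R+t/R)H.$$

For $t\ge1$ choose $R=\sqrt t$. For $t\le1$ use $H\ge1$. In both cases,

$$\mathbb P(\tau\ge t)\le CHt^{-1/2}\qquad(0<t\le t_*).\tag{6}$$

*Step 2: survival controls $H$.* For $N\ge1$ put $F(s,u)=(N+s+u^4)^{1/4}\ge|u|$. By concavity of the fourth root and (5),

$$(\partial_s+\Lambda)F\le\tfrac14(N+s+u^4)^{-3/4}(1+\Lambda u^4)\le C(N+s)^{-3/4}.$$

Dynkin's formula and (6) give

$$\mathbb E|U_T|\le N^{1/4}+|u|+CH\int_0^\infty(N+s)^{-3/4}s^{-1/2}\,ds\le N^{1/4}+|u|+CN^{-1/4}H.$$

Since $Q+U/\lambda$ is a martingale, $\mathbb EQ_T\le q+(|u|+\mathbb E|U_T|)/\lambda$. Therefore

$$H\le C(N^{1/4}+q+|u|)+CN^{-1/4}H.$$

Fix $N$ so large that the last term is at most $H/2$. Then $H\le C(1+q+|u|)$ uniformly in $t_*$, and (6) gives (4).

*Step 3: conclusion.* Integrating (4), with $U=V^1$, against $g$ gives the first assertion. For the second, take $\phi\ge0$ and start $V$ from $M$. Then

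$$\begin{aligned}\int\phi\,S_tM&=\int\mathbb E\Big[\phi\Big(x+\int_0^tV,\,V_t\Big);\ x_1+\int_0^sV^1\ge0\ \ \forall s\le t\Big]dx\\&=\int\mathbb E\Big[\phi(x,V_0);\ x_1-\int_0^sV^1\ge0\ \ \forall s\le t\Big]dx.\end{aligned}$$

Here we translated $x$ by $\int_0^tV$ and replaced $(V_s)$ by $(V_{t-s})$, which has the same law. By (4) with $U=-V^1$, the last expression is at most $Ct^{-1/2}\int\phi\,wM$. ∎

## 4. The whole-space estimate

In §§4–5, $Y$ denotes $Y_2$ or $Y_\infty$. For Gaussian relaxation we assume in these two sections that

$$\omega M\in L^2\ \text{ if }Y=Y_2,\qquad\langle v\rangle/\omega\in L^1\ \text{ if }Y=Y_\infty.\tag{7}$$

For the other models (7) is automatic. In all cases $\omega M\in L^\infty$ and $1/\omega\in L^2$.

**Lemma 2.** *We have $\|P_t\|_{Y\to Y}\le Ce^{Ct}$ for $t\ge0$. For large $t$ there are positive operators $A_t,B_t$ with $P_t=A_t+B_t$ such that $\|B_t\|_{Y\to Y}\le Ce^{-ct}$ and, for $g\ge0$,*

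$$A_tg\le Ct^{-d/2}\|g\|_1M,\qquad\int A_tg\,dx\le C\|g\|_1M.\tag{8}$$

*Proof.* We begin with two elementary remarks.

*Kernels.* Consider an operator

$$\mathcal Kg(x,v)=\int k(v_0,v)\int g(x-y,v_0)\,\mu_{v_0,v}(dy)\,dv_0,\tag{9}$$

where $k\ge0$ and the $\mu_{v_0,v}$ are probability measures with first moment at most $C(1+t)(1+|v_0|+|v|)$. If $k\le CM(v)$ and each $\mu_{v_0,v}$ has density at most $Ct^{-d/2}$, then $\mathcal K$ satisfies (8).

In general, put $\tilde k=\omega(v)k(v_0,v)/\omega(v_0)$. Then

$$\|\mathcal K\|_{Y_2\to Y_2}\le\|\tilde k\|_{L^2(\mathcal V)\to L^2(\mathcal V)},\qquad\|\mathcal K\|_{Y_\infty\to Y_\infty}\le C(1+t)\sup_v\int\tilde k\,\Big(1+\frac{|v_0|}{\langle v\rangle}\Big)dv_0.\tag{10}$$

The first bound is Minkowski's inequality in $L^2_x$. The second follows from $w(x-y,v_0)\le w(x,v)+|y|+|v_0|$.

*Characteristic functions.* Let $\nu$ be a probability measure on $\mathbb R^d$ with finite variance, some convolution power of which has a bounded density. Then

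$$|\hat\nu(\xi)|\le e^{-c\min(1,|\xi|^2)},\qquad\int|\hat\nu|^m\,d\xi\le Cm^{-d/2}\quad\text{for large }m.\tag{11}$$

Indeed, the covariance is non-degenerate, $|\hat\nu|<1$ away from $0$, and $\hat\nu\to0$ at infinity. This gives the first bound. The second follows from the first, because some power of $|\hat\nu|$ is integrable by Plancherel's theorem.

**Case (FP).** Put $\theta=(1-e^{-2t})^{1/2}$ and $z=(v-e^{-t}v_0)/\theta$. Then $P_t$ has the form (9) with

$$k=\theta^{-d}M(z),\qquad\mu_{v_0,v}=\mathcal N\Big(\tanh(\tfrac t2)(v_0+v),\ \big(2t-4\tanh\tfrac t2\big)\mathrm{Id}\Big).$$

Here $k$ is Mehler's kernel, and $\mu_{v_0,v}$ is the law of $\int_0^tV$ given $V_0=v_0$ and $V_t=v$. The latter is found by Gaussian regression from the stationary covariance $e^{-|s-s'|}\mathrm{Id}$.

By Cauchy–Schwarz, $|v|^2\le|v_0|^2+|z|^2$. Since $\beta\le2$, this gives $\omega(v)\le\omega(v_0)\omega(z)$, so $\tilde k\le\theta^{-d}(\omega M)(z)$. For $t\le1$ we also have $|v_0|\le e(|v|+|z|)$. Changing variables to $z$ shows that

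$$\int\tilde k\,dv\le C,\qquad\int\tilde k\,\big(1+|v_0|/\langle v\rangle\big)\,dv_0\le C\qquad(t\le1).$$

By (10) and Schur's test, $\|P_t\|_{Y\to Y}\le C$ for $t\le1$. The semigroup property gives the bound $Ce^{Ct}$.

For large $t$, let $A_t$ be the part of (9) where $|v_0|+|v|\le t$. There $|z|^2\ge|v|^2-2t^2e^{-t}$, so $k\le CM(v)$ and (8) holds.

The bound on $B_t$ follows from (10) once we show that $\tilde k\le Ce^{-c(|v_0|+|v|)}$ for large $t$. There are two cases.

* If $|v_0|\ge2|v|$, then $\tilde k\le C\omega(v)/\omega(v_0)\le Ce^{-\alpha|v_0|/2}$.
* If $|v_0|\le2|v|$, then $|z|\ge(1-2e^{-t})|v|$, so $\tilde k\le C\omega(v)M(z)\le Ce^{-c|v|^2}$.

**Case (R).** Condition on the collision times $t_1<\dots<t_n$ in $[0,t]$. This writes $P_t$ as an average of operators. For $n=0$ the operator is $g\mapsto g(x-tv,v)$. For $n\ge1$ it has the form (9), with $k=M(v)$ and with $\mu_{v_0,v}$ the law of

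$$t_1v_0+\sum_{j=1}^{n-1}s_jW_j+(t-t_n)v,\qquad s_j=t_{j+1}-t_j,$$

where the $W_j$ are independent with law $M$. By (7) and (10), all these operators have norm at most $C(1+t)$ on $Y$. Hence so does $P_t$.

Call the collision times *good* if at least $m=\lceil t/10\rceil$ of the gaps $s_1,\dots,s_{n-1}$ are at least $1$. The gaps of a Poisson process are independent, and each exceeds $1$ with probability $1/e>1/3$. By Chernoff's bound, outside an event of probability $Ce^{-ct}$ we have $n>t/2$, and at least a third of the first $\lfloor t/2\rfloor$ gaps exceed $1$. For large $t$ such times are good.

Let $A_t$ be the contribution of the good times and $B_t$ the rest. Then $\|B_t\|_{Y\to Y}\le C(1+t)e^{-ct}$.

Suppose $\mathcal V\ne\mathbb S^0$. Then (11) applies to $M$. On a sphere this is because $M$ is at most a multiple of surface measure, whose Fourier transform is $O(|\xi|^{-1/2})$. For good times, choose a set $J$ of $m$ indices with $s_j\ge1$. By Fourier inversion and Hölder's inequality, $\mu_{v_0,v}$ has density at most

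$$\int\prod_{j\in J}|\hat M(s_j\xi)|\,d\xi\le\int|\hat M|^m\,d\xi\le Ct^{-d/2}.$$

This proves (8).

If $\mathcal V=\mathbb S^0=\{\pm1\}$, the velocity changes sign at rate $1/2$, and we take instead $B_tg=e^{-t/2}g(x-tv,v)$. Given $n\ge1$ sign changes, the displacement is $\pm t(2\eta-1)$. By exchangeability of spacings, $\eta$ is distributed as a middle order statistic of $n$ uniform variables on $[0,1]$, so its density is at most $C\sqrt n$. Since $\mathbb E\sqrt n\le\sqrt t$, (8) follows.

**Case (LB).** The operator $P_t$ contracts $L^1$ and $L^\infty$, hence $L^2$. Also $P_tw\le w+t$, because the speed is one. So $\|P_t\|_{Y\to Y}\le1+t$. We take $A_t=P_t$ and $B_t=0$.

Hörmander's theorem [8, Theorem 1.1] says the following. If smooth vector fields $Z_0,\dots,Z_k$ and their iterated brackets span every tangent space, then distributional solutions of $(Z_0+\sum_{i\ge1}Z_i^2)p=0$ are smooth.

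Here $\mathcal L=\sum_{i<j}J_{ij}^2$ with $J_{ij}=v_i\partial_{v_j}-v_j\partial_{v_i}$, and these fields span the velocity directions. With $Z=\partial_t+v\cdot\nabla_x$,

$$[J_{ij},Z]=v_i\partial_{x_j}-v_j\partial_{x_i},\qquad\sum_{i<j}[J_{ij},[J_{ij},Z]]=-(d-1)\,v\cdot\nabla_x.$$

These brackets span the $x$ directions, and $Z$ supplies the time direction. Hence $(X_1,V_1)$, started from $(0,v_0)$, has a smooth density $p_{v_0}(x,v)$ supported in $|x|\le1$. All these densities are rotations of one of them, so the following bounds are uniform in $v_0$.

Let $\hat p_{v_0}(\xi,v)$ be the Fourier transform in $x$. Smoothness gives $|\hat p_{v_0}|\le C\langle\xi\rangle^{-d-1}$. By continuity, $p_{v_0}\ge\delta\,\chi(x)\pi(v)$, where $\delta>0$, $\chi$ is the uniform probability density on a small ball, and $\pi$ is a probability density. By (11),

$$\int|\hat p_{v_0}(\xi,v)|\,dv\le1-\delta+\delta|\hat\chi(\xi)|\le e^{-c\min(1,|\xi|^2)}.$$

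Now $\widehat{P_1g}(\xi,v)=\int\hat p_{v_0}(\xi,v)\hat g(\xi,v_0)\,dv_0$. Using the integral bound $n$ times and then the pointwise bound once, we get

$$|\widehat{P_{n+1}g}(\xi,v)|\le C\langle\xi\rangle^{-d-1}e^{-cn\min(1,|\xi|^2)}\|g\|_1.$$

Integrating in $\xi$ gives the first bound in (8), and taking $\xi=0$ gives the second. Non-integer times follow because $P_s$ preserves mass. ∎

## 5. Proof of (I) and (II) under (7)

For bounded $t$, both estimates follow from $S_t\le P_t$ and Lemma 2.

For large $t$, put $s=\varepsilon t$ and $r=t-2s$, where $\varepsilon\in(0,1/3)$ is a constant. Let $g=S_sf_0$. Ignoring the wall during the middle interval gives

$$S_tf_0=S_sS_rg\le S_sA_rg+S_sB_rS_sf_0.$$

By Lemma 2, the last term has $Y$-norm at most $Ce^{2C\varepsilon t-ct/3}\|f_0\|_Y$. Fix $\varepsilon$ so small that this is at most $Ce^{-at}\|f_0\|_Y$ with $a>0$.

It remains to estimate $F=S_sA_rg$. By Lemma 1,

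$$\|g\|_1\le Ct^{-1/2}\|wf_0\|_1.$$

By (8) and the second part of Lemma 1,

$$F\le Ct^{-d/2}\|g\|_1\,S_sM\le Ct^{-1-d/2}\|wf_0\|_1\,wM.$$

Since $\omega M$ is bounded, this proves (II).

Next, (8) and the invariance of $M$ give

$$F\le Ct^{-d/2}\|g\|_1M,\qquad\int F\,dx\le e^{s\mathcal L}\!\int A_rg\,dx\le C\|g\|_1M.$$

Multiplying these bounds,

$$\int F^2\,dx\le Ct^{-d/2}\|g\|_1^2M^2\le Ct^{-1-d/2}\|wf_0\|_1^2M^2.$$

Since $\omega M\in L^2$, this proves (I). ∎

The theorem is now proved except for Gaussian relaxation with weights that violate (7).

## 6. Borderline weights and sharpness

### 6.1. Condition (W2) implies (II)

Consider Gaussian relaxation, and write $\Pi g=M\int g\,dv$. Separating particles with zero, one, or at least two collisions gives

$$S_tf_0\le e^{-t}f_0(x-tv,v)+h_t+\int_0^tS_{t-s}\Pi h_s\,ds.\tag{12}$$

Here, for $x_1>0$,

$$h_t=e^{-t}M(v)\int I(v_0)\,dv_0,\qquad I(v_0)=\int_0^tf_0\big(x-(t-s)v-sv_0,v_0\big)\mathbf 1_{\{x_1\ge(t-s)v_1\}}\,ds.$$

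Put $N=\|f_0\|_{Y_\infty}$ and $\ell=(1+t)w(x,v)$. Let $u_0$ be the first coordinate of $v_0$.

* If $u_0\le1$, the integrand of $I$ is at most $N(\ell+(1+t)|v_0|)/\omega(v_0)$.
* If $u_0>1$, it is at most $N(\ell+|v_0|)/\omega(v_0)$, and it vanishes for $s>\ell/u_0$. Hence $I\le N(t\ell+\ell|v_0|/u_0)/\omega(v_0)$.

In both cases,

$$I(v_0)\le CN(1+t)^2\,w(x,v)\,\zeta(v_0).$$

If $\zeta\in L^1$, we integrate this bound in $v_0$. If $d=1$, then $\zeta$ is bounded, and we use the bound only for $|v_0-v|\le1$. For $|v_0-v|>1$, a change of variables gives $I(v_0)\le\int f_0(y,v_0)\,dy$.

This proves the first estimate below, and the second follows by integrating the formula for $h_t$:

$$h_t\le Ce^{-t/2}(N+\|f_0\|_1)\,wM,\qquad\|wh_t\|_1\le Ce^{-t/2}\|wf_0\|_1.$$

The same bounds hold for $\Pi h_t$. Section 5 proved (II) for $S_t$ with the weight $1/M$, so

$$S_{t-s}\Pi h_s\le Ce^{-s/2}\Big(\langle t-s\rangle^{-1-d/2}\|wf_0\|_1+e^{-a(t-s)}N\Big)wM.$$

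The first term in (12) has $Y_\infty$-norm at most $(1+t)e^{-t}N$. Integrating in $s$ and using $\omega M\le C$ gives (II), after decreasing $a$. ∎

### 6.2. The rates are optimal

This subsection applies to all the models. It adapts the moment argument of [1, §6.1] to any dimension.

Let $f_0\ge0$ be bounded and compactly supported, with $N_0=\int(x_1+v_1/\lambda)f_0>0$. Constants may now depend on $f_0$. Put $\rho_t=\int f_t\,dv$. We claim that, for some $\varepsilon>0$ and all large $t$,

$$\int_{D_t}\rho_t\,dx\ge ct^{-1/2},\qquad D_t=\{x_1\ge\varepsilon\sqrt t,\ |x|\le\sqrt t/\varepsilon\}.\tag{13}$$

By (3), $f_t$ has all moments, so (2) applies to polynomials. Taking $\varphi=-(x_1+v_1/\lambda)$ gives $\int(x_1+v_1/\lambda)f_t\ge N_0$.

We have $\|f_t\|_1\le Ct^{-1/2}$ by Lemma 1, and $\int|v|^2f_t\le\int|v|^2P_tf_0\le C$. By Cauchy–Schwarz, $\int|v|f_t\to0$. Hence $\int x_1\rho_t\ge N_0/2$ for large $t$.

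The function $\Phi=|x+v/\lambda|^2+|v|^2$ satisfies

$$G\Phi=2|v|^2/\lambda+(1+\lambda^{-2})\mathcal L^*|v|^2\le C$$

in each model. So (2) gives, for $t\ge1$,

$$\int|x|^2\rho_t\le C+C\int_0^t\|f_s\|_1\,ds\le C\sqrt t.$$

Each of the regions $\{x_1<\varepsilon\sqrt t\}$ and $\{|x|>\sqrt t/\varepsilon\}$ therefore contributes at most $C\varepsilon$ to $\int x_1\rho_t$. For small $\varepsilon$ we get $\int_{D_t}x_1\rho_t\ge N_0/4$, which implies (13).

The left side of (13) is at most $Ct^{d/4}\|f_t\|_{Y_2}$. When $\langle v\rangle/\omega\in L^1$, it is also at most $Ct^{(d+1)/2}\|f_t\|_{Y_\infty}$. Thus neither exponent in the theorem can be improved, in any dimension.

### 6.3. Conditions (W1) and (W2) are necessary

Consider Gaussian relaxation. Duhamel's formula along characteristics reads, for $x_1>0$,

$$f_t(x,v)=e^{-t}f_0(x-tv,v)+M(v)\int_0^te^{-s}\rho_{t-s}(x-sv)\,ds.\tag{14}$$

**(I) implies (W1).** Take $f_0$ as in §6.2 and fix $R$. Let $|v|\le R$ and $s\in[0,1]$. For large $t$, the set $D_{t-s}+sv$ lies in $\{x_1>0,\ |x|\le2\sqrt t/\varepsilon\}$. By (13) and (14), the integral of $f_t(\cdot,v)$ over the latter set is at least $ct^{-1/2}M(v)$. Cauchy–Schwarz gives

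$$\int f_t(x,v)^2\,dx\ge ct^{-1-d/2}M(v)^2,$$

with $c$ independent of $R$. Letting $t\to\infty$ in (I) bounds $\int_{|v|\le R}\omega^2M^2\,dv$ uniformly in $R$.

**(II) implies (W2).** Let $d\ge2$, and fix $R$ and $\eta\in(0,1/4)$. For a velocity $v_0$ with first coordinate $u_0$, consider the segment

$$\Gamma(v_0)=\Big\{2e_1-sv_0:\ 0\le s\le\frac1{1+\max(u_0,0)}\Big\}\subset\{x_1\ge1\}.$$

Set $f_0(y,v_0)=\langle v_0\rangle/\omega(v_0)$ if $|v_0|\le R$ and $\operatorname{dist}(y,\Gamma(v_0))\le2\eta$. Set $f_0=0$ otherwise. Then

$$\|f_0\|_{Y_\infty}\le1,\qquad\|wf_0\|_1\le C_R\,\eta^{d-1}.$$

Applying (14) twice gives $f_1\ge h_1$, with $h_1$ as in §6.1. For $|x-2e_1|<\eta$ and $|v|<\eta$, the point $x-(1-s)v$ is within $2\eta$ of $2e_1$. Hence

$$h_1(x,v)\ge c\int_{|v_0|\le R}\zeta(v_0)\,dv_0,$$

with $c$ independent of $R$ and $\eta$. On this set $\omega/w\ge c$, so (II) at time $1$ gives

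$$\int_{|v_0|\le R}\zeta\le C+C_R\,\eta^{d-1}.$$

Let $\eta\to0$ and then $R\to\infty$. This proves (W2) and completes the proof of the theorem. ∎
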